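\documentclass[aip,jmp,amsmath,amssymb,preprint]{revtex4-2}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newenvironment{proof}{\par\noindent\textbf{Proof.} }{\hfill$\blacksquare$\par\medskip}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\dg}{\mathrm{d}}
\newcommand{\off}{\mathrm{o}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Meromorphy and growth of solutions for equations of Painlev\'e type
with spectral parameter on a Riemann surface}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove a meromorphic extension theorem, with a bound for the Nevanlinna characteristic, for
zero-curvature equations of parabolic type over an arbitrary compact Riemann surface. It shows that
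all local holomorphic solutions of the Krichever--Novikov equation, the fully anisotropic
Landau--Lifshitz equation and its multicomponent analogue are meromorphic and of finite order in the
spatial variable. The same follows for the ordinary differential equations given by their invariant
manifolds. For the equations of Painlev\'e type studied by Domrin, Shumkin and Suleimanov we obtain
growth bounds that do not depend on the order of the equation. These bounds are sharp in the KdV and
mKdV cases.
\end{abstract}

\maketitle

\section{Introduction}

Solutions of the first, second and fourth Painlev\'e equations have two basic global properties. They
are meromorphic on the whole plane \cite{HL,GLS}, and their Nevanlinna characteristics $T(r,\cdot)$
are $O(r^{5/2})$, $O(r^3)$ and $O(r^4)$ respectively \cite{Shim,St02}. The direct proofs of these facts
are closely tied to ordinary differential equations (ODE) of second order.

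Domrin, Shumkin and Suleimanov \cite{DSS}, continuing \cite{DSS20}, established the first property for
a large class of ODE of arbitrary order. These ODE determine invariant manifolds of the
Korteweg--de Vries (KdV), modified KdV (mKdV), non-linear Schr\"odinger (NLS) and Sawada--Kotera (SK)
equations
\begin{gather}
u_t+uu_x+u_{xxx}=0,\qquad w_t-6w^2w_x+w_{xxx}=0,\label{KdV}\\
p_t=-ip_{xx}+2ip^2q,\qquad q_t=iq_{xx}-2ipq^2,\label{NLS}\\
u_t=u_{xxxxx}-30uu_{xxx}-30u_xu_{xx}+180u^2u_x.\label{SK}
\end{gather}
Their argument needs one non-trivial input: every local holomorphic solution of the evolution equation
must extend meromorphically to all $x\in\C$. Domrin proved this for soliton equations of parabolic
type \cite{D10}, for scalar Lax equations \cite{D12} and for the matrix NLS equation \cite{D22}. See
\cite{D21s} for a survey and \cite{DS25} for a later result on ODE related to negative symmetries of KdV.

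This leaves two questions open. The first is growth. Solutions of KdV are expressed in \cite{D21}
through tau functions entire in~$x$, and the possible order of these functions is discussed there, but
we know of no published growth bound that covers all local solutions or all the ODE of~\cite{DSS}.

The second question concerns the evolution equations themselves. The extension theorems just cited use
linear problems that are polynomial in the spectral parameter. They do not cover the
Krichever--Novikov (KN) equation \cite{KN}
\begin{equation}\label{KN}
u_t=u_{xxx}-\frac{3\,(u_{xx}^2-Q(u))}{2u_x},
\end{equation}
where $Q$ is a polynomial of degree 3 or 4 with simple roots, or the Landau--Lifshitz (LL) equation
\begin{equation}\label{LL}
S_t=K_2:=S\times S_{xx}+S\times JS,\qquad S\in\C^3,\quad \ip SS=1,
\end{equation}
or its multicomponent analogue found by Golubchik and Sokolov \cite{GS},
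\begin{equation}\label{GS}
S_t=K_3:=\Bigl(S_{xx}+\tfrac32\ip{S_x}{S_x}S\Bigr)_x-\tfrac32\ip S{JS}S_x,
\qquad S\in\C^N,\quad \ip SS=1.
\end{equation}
Here $N\ge3$, $\ip ab=\sum a_jb_j$, and $J$ is a constant diagonal matrix with pairwise distinct
entries. The spectral parameter lies on an elliptic curve for (\ref{KN}) and (\ref{LL}), and on a curve
of genus $1+(N-3)2^{N-2}$ for (\ref{GS}). No differential substitution relates (\ref{KN}) to KdV
\cite{SSY}.

We answer both questions by one result, Theorem~\ref{main}. It applies to zero-curvature equations over
any compact Riemann surface. Roughly speaking, if at each pole of the $x$-matrix its order $k$ is less
than the order $m$ of the $t$-matrix, then the solutions extend meromorphically to all $x$ and satisfy
\[
T(r,\cdot)=O(r^\sigma),\qquad \sigma=\frac{2m}{m-k}.
\]
We obtain $\sigma=3$ for (\ref{KdV}), (\ref{KN}) and (\ref{GS}), $\sigma=4$ for (\ref{NLS}) and (\ref{LL}),
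and $\sigma=5/2$ for (\ref{SK}). These conclusions hold for all local holomorphic solutions, and hence for
all ODE that determine invariant manifolds. The theorem also applies directly to isomonodromic ODE. We
use this for the explicit non-autonomous equations (\ref{odeLL}) and (\ref{odeKN}), whose spectral
parameter is elliptic.

Section~\ref{s2} contains the definitions. The general theorem is proved in Section~\ref{s3}, without
using the earlier extension theorems. Sections \ref{s4}--\ref{s6} treat the equations listed above.

\section{Invariant manifolds and zero-curvature equations of parabolic type}\label{s2}

Let $X$ and $D$ be disks in the $x$-plane and the $t$-plane. After a shift we may assume that $X$ is
centred at $0$.

\begin{definition}
For $\sigma>0$, the class $\M_\sigma$ consists of the functions $f$ that are meromorphic in the strip
$\C\times D$, holomorphic near $\{0\}\times D$, and satisfy $T(r,f(\cdot,t))=O(r^\sigma)$ as $r\to\infty$
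for every $t\in D$. An evolution system has the extension property with exponent $\sigma$ if the
components of every solution holomorphic in a bidisk $X\times D$ extend to functions of
class~$\M_\sigma$.
\end{definition}

We identify functions with their extensions, and say that a matrix belongs to $\M_\sigma$ if its entries
do. By the standard properties of the characteristic \cite{Hay}, $\M_\sigma$ is a ring. It is closed under
$\partial_x$ and under division by elements having no zeros on $\{0\}\times D$.

Consider an evolution system and a system of ODE in $x$, resolved with respect to the highest
derivatives and depending on $t$ as a parameter. Both have holomorphic right-hand sides. The ODE
\emph{determine an invariant manifold} if their $t$-derivatives, computed by means of the evolution
system, vanish on their solutions \cite[Definition~2]{DSS}. For (\ref{LL}) and (\ref{GS}) this is
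understood in local coordinates on the sphere. We use the following existence theorem
\cite[Theorem~1]{DSS}, whose smooth version is attributed there to Kaptsov.

\begin{theorem}\label{inv}
If a system of ODE determines an invariant manifold of an evolution system, then any Cauchy data for the
ODE at $(x_0,t_0)$, taken in the domain of holomorphy of the right-hand sides, are attained by a
common solution of the two systems holomorphic in a bidisk centred at $(x_0,t_0)$.
\end{theorem}

Thus the extension property with exponent $\sigma$ implies that all solutions of such ODE are meromorphic
in $\C$ with $T(r,\cdot)=O(r^\sigma)$. If the evolution system is enlarged by non-local variables, as in
\cite{DSS}, this conclusion applies to the original unknowns.

Now let $\Gamma$ be a connected compact Riemann surface and $\mathcal P\subset\Gamma$ a non-empty finite
set. Let $U(x,t,p)$ be an $n\times n$ matrix holomorphic in $X\times D\times(\Gamma\setminus\mathcal P)$.
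Define $\Phi$ on the same set by
\[
\Phi_x=U\Phi,\qquad \Phi(0,t,p)=I.
\]
Near each $P\in\mathcal P$ we fix a function $\lambda$ with a simple pole at $P$ and an integer $\ell\ge1$.
We put $\lambda=z^\ell$ and regard $U$ and $\Phi$ as functions of $z$ for large $|z|$. Estimates in $z$
refer to $z\to\infty$ and are uniform in $(x,t)$ near the point considered. Given a partition of
matrices into blocks, we write $Y=Y_\dg+Y_\off$ for the block diagonal and off-diagonal parts of~$Y$.

\begin{definition}\label{par}
Let $1\le k<m$ be integers. The point $P$ is parabolic of type $(k,m)$ if for every $t_0\in D$ there are a
partition into blocks, a constant $c$, and matrices $g,V$ holomorphic for $(x,t)$ near $(0,t_0)$ and large
finite $z$, with the following properties.
\begin{enumerate}
\item[(i)] $g$ is invertible, $g=O(z^{\ell-1})$ and $g^{-1}=O(1)$.
\item[(ii)] $U^g:=gUg^{-1}+g_xg^{-1}=A(t,z)+O(1)$. Here $A$ is holomorphic in $t$, polynomial of degree at
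most $k$ in $z$, and block diagonal with scalar blocks.
\item[(iii)] $V=z^mV_0(x,t)+O(z^{m-1})$, where $V_0$ is block diagonal and no two diagonal blocks of
$V_0(0,t_0)$ have a common eigenvalue.
\item[(iv)] $(U^g)_t+cz(U^g)_z-V_x+[U^g,V]=0$.
\end{enumerate}
The point is normalized if one can take $\ell=1$ and $g=I$ with $(U-A)_\dg=O(1/z)$.
\end{definition}

The matrix $V$ need only exist near $P$. The case $c=0$ is the usual zero-curvature equation. The case
$c=1$ with $U$ independent of $t$ covers isomonodromic ODE. If $U$ itself satisfies (iv) with a matrix
$\widetilde V$, then $U^g$ satisfies it with $V=g\widetilde Vg^{-1}+(g_t+czg_z)g^{-1}$.

\begin{remark}\label{crit}
{\rm In the examples it suffices to know the leading coefficients. Suppose that (i) and (iv) hold and
\[
U^g=zU_0+O(1),\qquad V=z^m\pi(U_0)+O(z^{m-1}),\qquad m\ge2,
\]
where $U_0(x,t)$ is diagonalizable with constant eigenvalues and the polynomial $\pi$ is injective on the
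set of these eigenvalues. Then $P$ is parabolic of type $(1,m)$. Indeed, the spectral projections of $U_0$
are holomorphic. Hence $U_0$ is locally diagonalized by a holomorphic matrix independent of $z$, which we
include in~$g$.}
\end{remark}

\section{Meromorphy and growth of solutions of zero-curvature equations}\label{s3}

We first construct, near each parabolic point, a matrix $F$ that has the same singularity in $z$ as $\Phi$
but is defined for large~$x$. We then recover $\Phi$ from these matrices by a Fredholm equation.

Call a quantity \emph{negligible} if it is $O(\exp(-\varepsilon|z|^m))$ for some $\varepsilon>0$, and write
$\bar\partial=\partial/\partial\bar z$.

\begin{lemma}\label{l1}
Suppose that (ii)--(iv) hold with $c=0$ and $t_0=0$. Then there is a matrix $G=I+O(1/z)$, holomorphic in
$(x,t)$ near the origin and smooth in $z$ for large $|z|$, such that $\bar\partial G$ is negligible and
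\[
G^{-1}(U^gG-G_x)=A+B+E,
\]
where $B=(U^g-A)_\dg+O(1/z)$ is block diagonal and $E$ is negligible.
\end{lemma}

\begin{proof}
Let $\mathcal W_r$ be the Banach algebra of matrix series $\sum f_{ij}x^it^j$ with norm
$\sum\|f_{ij}\|r^{i+j}$, and let $\mathcal W_r^\off$ be its off-diagonal part. Write $V=z^m(V_0+V_1)$. Choose
$\delta>0$ so small that the estimates in (ii) and (iii) hold in $\mathcal W_\delta$. By (iii), $\ad V_0$ is
invertible on off-diagonal matrices near the origin. So we may also assume that $(\ad V_0)^{-1}$ is
bounded on $\mathcal W_r^\off$ uniformly in $r\le\delta$.

Take a smooth function $\chi$ with $0\le\chi\le1$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Define
a truncated $t$-derivative by
\[
D_z(x^it^j)=\chi\Bigl(\frac{j}{\eta|z|^m}\Bigr)\,j\,x^it^{j-1}.
\]
This operator depends smoothly on $z$, and $\|z^{-m}D_z\|\le2\eta/r$ on $\mathcal W_r$. Fix $\eta>0$ so that
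\begin{equation}\label{small}
\|(\ad V_0)^{-1}z^{-m}D_z\|\le\tfrac14\quad\text{on }\mathcal W_r^\off\quad\text{for }\delta/4\le r\le\delta .
\end{equation}
The operators $\partial_t-D_z$ and $\bar\partial D_z$ annihilate all monomials with $j\le\eta|z|^m$. Passing
from $\mathcal W_r$ to $\mathcal W_{r/2}$ gains a factor $2^{-j}$ on the other monomials. Hence
\begin{equation}\label{tail}
\partial_t-D_z\ \text{ and }\ \bar\partial D_z\ \text{ have negligible norms as maps }
\mathcal W_r\to\mathcal W_{r/2}.
\end{equation}

We seek $G=I+Y$, where $Y\in\mathcal W_\delta^\off$ solves
\begin{equation}\label{fix}
Y=(\ad V_0)^{-1}\bigl(z^{-m}D_zY-(V_1G)_\off+Y(V_1G)_\dg\bigr).
\end{equation}
Since $V_1=O(1/z)$, for large $|z|$ the right-hand side has Lipschitz constant at most $1/2$ on the unit ball
and equals $O(1/z)$ at $Y=0$. So there is a solution $Y=O(1/z)$. It is smooth in $z$ by the implicit
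function theorem. As $V_1$ is holomorphic in $z$, applying $\bar\partial$ to (\ref{fix}) gives
\[
\bar\partial Y=\mathcal L(\bar\partial Y)+(\ad V_0)^{-1}z^{-m}(\bar\partial D_z)Y,
\]
where $\mathcal L$ is the linearization of the right-hand side of (\ref{fix}). By (\ref{small}),
$\|\mathcal L\|\le1/2$ on $\mathcal W_{\delta/2}^\off$ for large $|z|$. By (\ref{tail}), $\bar\partial Y$ is
therefore negligible in $\mathcal W_{\delta/2}$.

Equation (\ref{fix}) says that $VG-D_zY=GV'$, where $V'=z^m(V_0+(V_1G)_\dg)$ is block diagonal. Put
\[
U'=G^{-1}(U^gG-G_x),\qquad V''=G^{-1}(VG-G_t).
\]
In $\mathcal W_{\delta/2}$ we have $U'=O(z^k)$, and $V''-V'$ is negligible by (\ref{tail}). The pair $U',V''$
satisfies $U'_t-V''_x+[U',V'']=0$. The off-diagonal part of this equation shows that
$\partial_tU'_\off-[V',U'_\off]$ is negligible in $\mathcal W_{\delta/4}$. By (\ref{tail}), so is
$(\ad V'-D_z)U'_\off$. By (\ref{small}), the operator $z^{-m}(\ad V'-D_z)$ has a uniformly bounded inverse on
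$\mathcal W_{\delta/4}^\off$. Thus $E=U'_\off$ is negligible.

Finally, the block diagonal part of $GU'=U^gG-G_x$ reads
$U'_\dg=U^g_\dg+(U^g_\off Y)_\dg-(YE)_\dg$. Since $U^g_\off=O(1)$, the matrix $B=U'_\dg-A$ has the stated
form.
\end{proof}

\begin{lemma}\label{l2}
Let $P$ be parabolic of type $(k,m)$ and let $t_0\in D$. There are $\delta\in(0,1)$ and $C>0$ with the following
property. For every $\rho\ge1$ there is an invertible matrix $F(x,t,z)$, holomorphic for
\[
|x|<\rho,\qquad |t-t_0|<\delta,\qquad R:=C\rho^{1/(m-k)}<|z|<\infty,
\]
such that
\begin{enumerate}
\item[(a)] $F(0,t,z)=I$ and $\|F^{\pm1}\|\le\exp(C\rho|z|^k)$;
\item[(b)] $\Phi F^{-1}=O(z^{\ell-1})$ when $|x|<\delta$;
\item[(c)] if $P$ is normalized, then $\Phi F^{-1}\to I$ as $z\to\infty$ when $|x|<\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $t_0=0$. Replacing $z$ by $e^{ct}z$ in $U,\Phi,g,V$ preserves (i)--(iii) and turns (iv) into the same
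equation with $c=0$. The conclusions are invariant under this substitution, up to a change of $C$. So we
assume that $c=0$ and take $G$ from Lemma~\ref{l1}. Choose $\delta$ so that its estimates hold for
$|x|,|t|<\delta$. Write $G_0$ and $g_0$ for the values of $G$ and $g$ at $x=0$. Put
\[
\mu=e^{xA}\,G_0^{-1}(\bar\partial G_0)\,e^{-xA}\quad(|z|>R),\qquad \mu=0\quad(|z|\le R).
\]
This matrix is entire in $x$. For $|x|<\rho$ we have
\[
\|\mu\|\le C_1\exp(C_1\rho|z|^k-\varepsilon|z|^m)\le C_1\exp(-\varepsilon|z|^m/2),
\]
provided that the constant $C$ in the definition of $R$ is large. This is where $k<m$ is essential.
Increasing $C$, independently of $\rho$, we make the integral operator in the equation
\[
H(z)=I+\frac1\pi\iint_{\C}\frac{H(\zeta)\mu(\zeta)}{z-\zeta}\,d^2\zeta
\]
have norm at most $1/3$ on bounded continuous matrix functions. The Neumann series gives a solution that is
holomorphic in $(x,t)$ and satisfies $\|H-I\|\le1/2$ and $H\to I$ as $z\to\infty$. Moreover,
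$\bar\partial H=H\mu$ in the sense of distributions.

Hence $M=He^{xA}G_0^{-1}g_0$ satisfies $\bar\partial M=0$ for $|z|>R$, so it is holomorphic there. Set
$F=M_0^{-1}M$, where $M_0=H_0G_0^{-1}g_0$ is the value of $M$ at $x=0$. Then (a) holds after a further increase
of~$C$.

For $|x|<\delta$, the matrix $\Phi'=G^{-1}g\Phi g_0^{-1}G_0$ solves $\Phi'_x=(A+B+E)\Phi'$ and equals $I$ at
$x=0$. Let $Z_x=BZ$ and $Z|_{x=0}=I$. Then $Z^{\pm1}$ are bounded and block diagonal, so they commute with $A$.
Variation of constants gives
\[
\Phi'e^{-xA}-Z=Ze^{xA}\Bigl(\int_0^xe^{-yA}\,(Z^{-1}E\Phi')(y,t,z)\,dy\Bigr)e^{-xA}.
\]
The right-hand side is negligible, because $E$ is negligible and all other factors are $\exp O(|z|^k)$. Now (b)
follows from (i) and the identity
\[
\Phi F^{-1}=g^{-1}\,G\,(\Phi'e^{-xA})\,H^{-1}H_0\,G_0^{-1}\,g_0 .
\]
At a normalized point $g=I$ and $B=O(1/z)$, so $Z\to I$. The same identity then gives~(c).
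\end{proof}

Suppose now that every $P\in\mathcal P$ is parabolic, of type $(k_P,m_P)$, and put
\begin{equation}\label{sigma}
\sigma=\max_{P\in\mathcal P}\frac{2m_P}{m_P-k_P}.
\end{equation}
Fix $t_0\in D$ and distinct points $p_0,p_1\in\Gamma\setminus\mathcal P$, and set
$\Psi(p)=\Phi(p_0)^{-1}\Phi(p)$. We continue $\Psi(p_1)$ in three steps. Constants denoted by $C$ do not depend
on~$\rho$.

\emph{Step 1: a Cauchy formula on $\Gamma$.}
Choose disjoint closed coordinate disks $\Omega_P$ about the points $P$, not containing $p_0$ or $p_1$. Choose the
$a$-cycles of a canonical homology basis so that they avoid these disks and $p_0,p_1$. For $p=p_1$ or
$p\in\bigcup\Omega_P$, let $\omega_p$ be the differential of the third kind with residues $1$ at $p$ and $-1$ at $p_0$
and with zero $a$-periods. It depends holomorphically on $p$ \cite[Ch.~I]{Fay}. If $p\in\Omega_P$, then in the
coordinate $y=1/\lambda$ on $\Omega_P$ it equals $dy/(y-y(p))$ plus a holomorphic differential bounded uniformly
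in~$p$. On the other disks it is holomorphic and uniformly bounded.

Given $\rho\ge1$, apply Lemma~\ref{l2} at every $P$, with a common $\delta$ and with $C$ so large that the region
$|z|>R_P$ lies over $\Omega_P$. Let $\gamma_P$ and $\gamma_P'$ be the circles $|z|=2R_P$ and $|z|=4R_P$, oriented
counterclockwise. Let $\mathcal H$ and $\mathcal H'$ be the spaces of matrix $L^2$ functions on
$\gamma=\bigsqcup\gamma_P$ and $\gamma'=\bigsqcup\gamma'_P$, each circle having total mass~1. For
$\varphi\in\mathcal H'$ put
\[
(\mathcal B\varphi)(p)=\sum_{P\in\mathcal P}\frac1{2\pi i\,\ell_P}\oint_{\gamma'_P}\varphi\,\omega_p ,
\qquad p\in\gamma\ \text{ or }\ p=p_1,
\]
where $\omega_p$ is pulled back to the variable $z$. For $p\in\gamma_P$ we have $|y(p)|\ge2|y|$ on $\gamma_P'$. So in all
cases $\omega_p=O(1)\,dz/z$ on $\gamma'$, and $\|(\mathcal B\varphi)(p)\|\le C\|\varphi\|$. In particular,
$\mathcal B:\mathcal H'\to\mathcal H$ has norm at most~$C$. Since $\Psi(p_0)=I$, the residue theorem gives
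\begin{equation}\label{cauchy}
\Psi(p)=I+\bigl(\mathcal B\,\Psi|_{\gamma'}\bigr)(p).
\end{equation}
For $|z|\ge4R_P$, the differential $\omega_p$ is holomorphic and equals $O(z^{-\ell_P-1})\,dz$. Therefore
\begin{equation}\label{kill}
\oint_{\gamma_P'}z^j\omega_p=0\qquad\text{for all integers }j<\ell_P .
\end{equation}

\emph{Step 2: the Fredholm equation.}
Let $\mathcal C:\mathcal H\to\mathcal H'$ send $\sum_j\varphi_jz^j$ on $\gamma_P$ to $\sum_{j<\ell_P}\varphi_jz^j$ on
$\gamma'_P$. Its non-zero singular values are the numbers $2^j$ with $j<\ell_P$, each repeated $n^2$ times for
each~$P$. Define
\[
\mathcal A\varphi=\mathcal C(\varphi F^{-1})\,F,\qquad \mathcal K=\mathcal B\mathcal A .
\]
Then $\mathcal K(x,t)$ is a holomorphic family of trace class operators on $\mathcal H$ for $|x|<\rho$,
$|t-t_0|<\delta$. By (a) and (\ref{kill}), $\mathcal K(0,t)=\mathcal B\mathcal C=0$.

If $|x|<\delta$, then by (b) the Laurent series of $\Psi F^{-1}$ in $|z|>R_P$ contains only powers $z^j$ with
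$j<\ell_P$. Hence $\mathcal A\Psi|_\gamma=\Psi|_{\gamma'}$, and (\ref{cauchy}) becomes
\begin{equation}\label{fred}
(1-\mathcal K)\Psi|_\gamma=I,\qquad \Psi(p_1)=I+(\mathcal B\mathcal A\Psi|_\gamma)(p_1)\qquad(|x|<\delta).
\end{equation}

\emph{Step 3: continuation and estimates.}
The determinant $\Delta=\det(1-\mathcal K)$ and the operator $\mathcal D=\Delta\cdot(1-\mathcal K)^{-1}$ are holomorphic
for $|x|<\rho$, $|t-t_0|<\delta$. Both $|\Delta|$ and $\|\mathcal D\|$ are at most $\prod_j(1+s_j)$, where
$s_1\ge s_2\ge\dots$ are the singular values of $\mathcal K$ (see \cite[Ch.~IV, \S1 and Ch.~V, \S5]{GK} and
\cite[Ch.~5]{Sim}).

By (a), $\|F^{\pm1}\|\le\exp(C\rho^{\sigma/2})$ on $\gamma\cup\gamma'$. Thus $s_j\le e^{L-\beta j}$, where
$L=C\rho^{\sigma/2}\ge1$ and $\beta>0$ depends only on $n$ and $\#\mathcal P$. In the sum $\sum\log(1+s_j)$, each term
with $j\le L/\beta$ is at most $L+1$, and the other terms have a bounded sum. So
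\[
|\Delta|,\ \|\mathcal D\|\le\exp(C\rho^\sigma),\qquad \Delta(0,t)=1 .
\]
By (\ref{fred}), for $|x|<\delta$ we have $\Delta\,\Psi|_\gamma=\mathcal DI$ and
\[
\Delta\,\Psi(p_1)=\mathcal N:=\Delta I+(\mathcal B\mathcal A\mathcal DI)(p_1).
\]
The matrix $\mathcal N$ is holomorphic for $|x|<\rho$, $|t-t_0|<\delta$, and $\|\mathcal N\|\le\exp(C\rho^\sigma)$. Hence
$\mathcal N/\Delta$ continues $\Psi(p_1)$ meromorphically to this bidisk. Since $\delta$ is independent of $\rho$, the
identity theorem joins these continuations, for all $\rho$ and $t_0$, into a meromorphic matrix on $\C\times D$.

Fix $t$ with $|t-t_0|<\delta$ and take $\rho=2r$. Jensen's formula and $\Delta(0,t)=1$ give
$T(r,1/\Delta)=T(r,\Delta)$. Consequently
\[
T(r,\Psi_{ij}(p_1))\le T(r,\mathcal N_{ij})+T(r,\Delta)\le Cr^\sigma .
\]

If some point $P$ is normalized, then by (c) the matrix $\Phi(p_0)^{-1}$ is the mean of $\Psi F^{-1}$ over $\gamma_P$.
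So $\Delta\,\Phi(p_0)^{-1}$ is the mean of $(\mathcal DI)F^{-1}$, and the same argument gives
$\Phi(p_0)^{-1}\in\M_\sigma$. This matrix equals $I$ at $x=0$. Hence $\Phi(p_0)$ and
$U(p_0)=\Phi_x(p_0)\Phi(p_0)^{-1}$ also belong to $\M_\sigma$. We have obtained our main result.

\begin{theorem}\label{main}
Let $\Gamma$ be a connected compact Riemann surface of any genus. Suppose that all points of $\mathcal P$ are parabolic for
$U$, and define $\sigma$ by (\ref{sigma}). Then
\[
\Phi(p_0)^{-1}\Phi(p_1)\in\M_\sigma\qquad\text{for all }p_0,p_1\in\Gamma\setminus\mathcal P .
\]
If at least one point of $\mathcal P$ is normalized, then also $\Phi(p_0)\in\M_\sigma$ and $U(p_0)\in\M_\sigma$.
\end{theorem}

\begin{remark}
{\rm Without a normalization one cannot assert that $U$ extends, since the hypotheses survive any holomorphic gauge
transformation independent of $p$. The condition $k<m$ cannot be relaxed to $k\le m$: take
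$U=V=\left(\begin{smallmatrix}z&f(x+t)\\1&-z\end{smallmatrix}\right)$ with a non-continuable germ $f$. Nor can $A$ be
allowed to depend on $x$: take $U=zf(x)\diag(1,-1)$ and $V=z^2\diag(1,-1)$.}
\end{remark}

\begin{remark}
{\rm The principle that holomorphy in $t$ makes the scattering data small enough to be translated arbitrarily far in
$x$ is due to Domrin \cite{D10}, who expresses it through Gevrey series. Fredholm theory has been used to prove
meromorphy in \cite{Miwa,Mal,SW,D10,D21}. Lemma~\ref{l1} is a form of the adiabatic theorem with exponential accuracy
(compare \cite{Nen}), and $\bar\partial$-problems are a standard tool of inverse scattering \cite{BC}. Equation
(\ref{fred}) is only required to be a \emph{consequence} of the linear problem. For this reason the genus of $\Gamma$
causes no difficulty, and no solvability theory for Riemann problems on $\Gamma$ is needed.}
\end{remark}

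\section{Growth of solutions for the KdV, \lowercase{m}KdV, NLS and Sawada--Kotera equations and their invariant
manifolds}\label{s4}

Here $\Gamma$ is the Riemann sphere and $\mathcal P=\{\infty\}$. The NLS and mKdV equations have the standard
representations $U_t-V_x+[U,V]=0$ with
\[
U=\begin{pmatrix}z&p\\q&-z\end{pmatrix},\qquad V=\alpha z^m\diag(1,-1)+O(z^{m-1}),\qquad\alpha=\mathrm{const}\ne0 .
\]
For NLS we have $m=2$. For mKdV we have $m=3$ and $p=q=w$. The point $\infty$ is normalized of type $(1,m)$, so $p$ and
$q$ belong to $\M_{2m/(m-1)}$. The same argument works for matrix-valued $p$ and~$q$.

Next consider a scalar Lax equation $L_t=[M,L]$ with
\[
L=\partial_x^n+u_{n-2}\partial_x^{n-2}+\dots+u_0,\qquad M=\alpha\partial_x^m+\cdots,\qquad\alpha=\mathrm{const}\ne0,
\]
where $m,n\ge2$ are coprime and all coefficients are holomorphic in $X\times D$. For KdV, $L=\partial_x^2+u/6$ and $m=3$.
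For SK, $L=\partial_x^3-6u\partial_x$ and $m=5$. Writing $L\psi=\lambda\psi$ and $\psi_t=M\psi$ as systems for
$(\psi,\psi_x,\dots,\partial_x^{n-1}\psi)^T$ gives a zero-curvature pair $U,\widetilde V$, where $U$ is a companion matrix.

Take $\ell=n$ and $g=\diag(z^{n-1},\dots,z,1)$. Then $U^g=z\Lambda+O(1)$, where $\Lambda$ is the cyclic permutation matrix.
The entry $\widetilde V_{ij}$, $0\le i,j<n$, is the coefficient of $\partial_x^j$ in the remainder of $\partial_x^iM$ modulo
$L-\lambda$. Its degree in $z$ is at most $m+i-j$, and only the leading terms of $L$ and $M$ contribute in that degree. Hence
$V=\alpha z^m\Lambda^m+O(z^{m-1})$. Since $m$ and $n$ are coprime, Remark~\ref{crit} applies, and Theorem~\ref{main} holds with
$\sigma=2m/(m-1)$.

It remains to recover the coefficients of $L$. Let $\Phi_0,\Phi_1$ be the values of $\Phi$ at $\lambda=0,1$, and let
$\Psi=\Phi_0^{-1}\Phi_1$. Then
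\[
\Psi_x\Psi^{-1}=\Phi_0^{-1}E_{n1}\Phi_0\in\M_\sigma,
\]
where $E_{n1}$ is the matrix unit in the lower left corner. The last row of this matrix is proportional to the first row
$(\psi_1,\dots,\psi_n)$ of $\Phi_0$, and its first entry equals $1$ at $x=0$. So all ratios $\psi_j/\psi_1$ lie in $\M_\sigma$.
Their Wronskian is $\psi_1^{-n}$, whence $\psi_{1,x}/\psi_1\in\M_\sigma$. Differentiating repeatedly, we find that
$\Theta=\Phi_0/\psi_1\in\M_\sigma$. Thus $U|_{\lambda=0}=\Theta_x\Theta^{-1}+(\psi_{1,x}/\psi_1)I$ lies in $\M_\sigma$, and so do all
the~$u_j$. Together with Theorem~\ref{inv}, this gives the following strengthening of Theorems 2--10 of~\cite{DSS}.

\begin{theorem}\label{t3}
The KdV and mKdV equations have the extension property with exponent $\sigma=3$, the NLS equation with $\sigma=4$, and the SK
equation with $\sigma=5/2$. For any system of ODE that determines an invariant manifold of one of these equations, possibly with
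non-local variables, the components $u$, $w$, $p$, $q$ of every solution are meromorphic in $\C$ and satisfy
$T(r,\cdot)=O(r^\sigma)$.
\end{theorem}

\begin{remark}\label{sharp}
{\rm The exponent $3$ is sharp. Transcendental solutions of the second Painlev\'e equation have order $3$, except for the Airy
solutions, which occur only for half-integer values of the parameter \cite{St13}. So a transcendental solution of
$f''=2f^3+xf$ has order $3$. It is the value at $t=1/3$ of the self-similar solution $w=(3t)^{-1/3}f(x(3t)^{-1/3})$ of mKdV. The
corresponding solution $u=6(w_x-w^2)$ of KdV has order $3$ too, because $v=f'-f^2$ satisfies $v'=f\cdot(x-2v)$.}
\end{remark}

\section{Meromorphy of solutions for the Landau--Lifshitz equations and their reductions}\label{s5}

Let $J=\diag(J_1,\dots,J_N)$, and let $\Gamma$ be the compact Riemann surface of the functions
\[
w_a=\sqrt{\nu+J_a},\qquad a=1,\dots,N,
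\]
of the variable $\nu$. Since the $J_a$ are distinct, every change of signs of the $w_a$ is an automorphism of $\Gamma$. Let
$\mathcal P$ be the set of points over $\nu=\infty$. At each of them $\lambda=w_1$ has a simple pole, and
$w_a=\epsilon_a\lambda+O(1/\lambda)$ with $\epsilon_a=\pm1$.

Choose $n\times n$ matrices $e_1,\dots,e_N$ with $e_ae_b+e_be_a=\frac12\delta_{ab}I$. For $v\in\C^N$ put
$\widehat v=\sum w_av_ae_a$. In this section and the next,
\begin{equation}\label{U}
U=\widehat S=\lambda\,\Xi+O(1/\lambda),\qquad \Xi=\sum_a\epsilon_aS_ae_a,\qquad \Xi^2=\tfrac14\ip SS I,\qquad h=\ip S{JS}.
\end{equation}
The symmetry of $U$ replaces the normalization in Theorem~\ref{main}.

\begin{lemma}\label{l3}
Let $S:X\times D\to\C^N$ be holomorphic. If all points of $\mathcal P$ are parabolic of type $(1,m)$ for $U=\widehat S$, then
$S\in\M_\sigma$ with $\sigma=2m/(m-1)$.
\end{lemma}

\begin{proof}
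Let $\iota_a$ change the signs of all $w_b$ with $b\ne a$. Then $U(\iota_ap)=e_aU(p)e_a^{-1}$, so
$\Phi(\iota_ap)=e_a\Phi(p)e_a^{-1}$. Fix $p\notin\mathcal P$ with all $w_b\neq0$. By Theorem~\ref{main},
\[
E_a:=\Phi(p)^{-1}e_a\Phi(p)=\Phi(p)^{-1}\Phi(\iota_ap)\,e_a\in\M_\sigma .
\]
We have $E_{a,x}=\sum_cw_cS_c[E_a,E_c]$. Also $\tr([e_a,e_c][e_a,e_b])=-\frac n4\delta_{bc}$ for $b,c\ne a$. Hence, for any
$a\ne b$, $w_bS_b=-\frac4n\tr(E_{a,x}[E_a,E_b])\in\M_\sigma$.
\end{proof}

The zero-curvature representations below are those of \cite{Skl} and \cite{GS} (see also \cite{ILMT}), written with the
matrices $e_a$. We verify them in our normalization. The relations between the $e_a$ give
\[
[\widehat a,[\widehat b,\widehat c\,]]=\ip a{(\nu+J)b}\,\widehat c-\ip a{(\nu+J)c}\,\widehat b .
\]
If $\ip SS$ is constant, it follows that for any scalar $f$ the matrix $V[f]=U_{xx}+[U,U_x]+fU$ satisfies
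\begin{equation}\label{Vf}
V[f]_x-[U,V[f]]=U_{xxx}+(fU)_x-\bigl(\nu\ip SS+h\bigr)U_x+\tfrac12h_xU .
\end{equation}

For $N=3$ we take the $e_a$ to be one half of the Pauli matrices. We put $a\wedge b=i\,a\times b$ and
$v^\vee=w_2w_3v_1e_1+w_3w_1v_2e_2+w_1w_2v_3e_3$. Then
\begin{gather}
[\widehat a,\widehat b\,]=(a\wedge b)^\vee,\qquad
[\widehat a,b^\vee]=\nu\,\widehat{a\wedge b}+\widehat{Ja\wedge b},\label{br}\\
S^\vee=w_2w_3\,U_\lambda=\pm\lambda^2\,\Xi+O(1).\label{vee}
\end{gather}

Now let $\ip SS=1$, and define
\[
V_1=U,\qquad V_2=\widehat{S\times S_x}-iS^\vee\quad(N=3),\qquad V_3=V\bigl[\nu-\tfrac12h+\tfrac32\ip{S_x}{S_x}\bigr].
\]
Put $K_1=S_x$. Formulas (\ref{Vf})--(\ref{vee}) and the identity $S\times(S\times S_x)=-S_x$ give, for $j=1,2,3$,
\begin{equation}\label{flows}
V_{j,x}-[U,V_j]=\widehat{K_j},\qquad V_j=c_j\lambda^j\,\Xi+O(\lambda^{j-1}),
\end{equation}
with non-zero constants $c_j$ depending on the point of $\mathcal P$. Thus $S_t=K_j$ implies $U_t-V_{j,x}+[U,V_j]=0$. By (\ref{U}),
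$\Xi$ is diagonalizable with eigenvalues $\pm\frac12$. For $j=2,3$, Remark~\ref{crit} with $\ell=1$ and $g=I$ shows that all points
of $\mathcal P$ are parabolic of type $(1,j)$. Lemma~\ref{l3} and Theorem~\ref{inv} now yield our next result.

\begin{theorem}\label{t4}
Let the entries of $J$ be pairwise distinct. The LL equation (\ref{LL}) has the extension property with exponent $4$. For every
$N\ge3$, equation (\ref{GS}) has it with exponent $3$. All solutions of ODE that determine invariant manifolds of these equations are
meromorphic in $\C$, with $T(r,S_a)=O(r^4)$ and $T(r,S_a)=O(r^3)$ respectively.
\end{theorem}

For an explicit non-autonomous example, let $N=3$ and consider the ODE
\begin{equation}\label{odeLL}
x\,(S\times S_{xx}+S\times JS)+S\times S_x+\sum_{j=1}^{m+1}\mu_jK_j=0,\qquad \ip SS=1,
\end{equation}
where $m\ge2$ and the $\mu_j$ are constants with $\mu_{m+1}\ne0$. The terms before the sum form the master symmetry of the LL
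equation \cite{Fu}. For $j>3$, $K_j$ denotes any differential polynomial in $S$ for which (\ref{flows}) holds with some $V_j$
meromorphic on $\Gamma$; the higher flows of the LL hierarchy \cite{DJKM} are of this kind. For $m=2$ only the expressions written
out above occur, and (\ref{odeLL}) is a system of order six.

Put $W=xV_2+\sum\mu_jV_j$. On solutions of (\ref{odeLL}), formulas (\ref{flows}) and (\ref{vee}) give
\[
W_x-[U,W]=-iS^\vee=-iw_2w_3U_\lambda .
\]
Hence $V=i\lambda W/(w_2w_3)$ satisfies $\lambda U_\lambda-V_x+[U,V]=0$, and its leading term is a non-zero constant multiple of
$\lambda^m\Xi$. Regard $S$ as a function of $(x,t)$ independent of $t$. Then Remark~\ref{crit} applies with $c=1$, and Lemma~\ref{l3}
gives the following.

\begin{theorem}\label{t5}
Every local holomorphic solution of (\ref{odeLL}) extends meromorphically to $\C$ and satisfies
$T(r,S_a)=O(r^{2m/(m-1)})$ for $a=1,2,3$.
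\end{theorem}

\begin{remark}
{\rm Riemann problems on the torus were applied to the LL equation in \cite{Mik,Rod}, and more recently to its long-time asymptotics
in \cite{DIP}. Those papers concern solutions with boundary conditions on the real line. Theorem~\ref{t4} needs no boundary or reality
conditions.}
\end{remark}

\section{Meromorphy of solutions for the Krichever--Novikov equation and a related equation of Painlev\'e type}\label{s6}

By a holomorphic solution of (\ref{KN}) we mean one with $u_x\ne0$. The vector
$\xi_0(u)=\bigl(\frac12(u^2-1),-\frac i2(u^2+1),-u\bigr)$ satisfies
\begin{equation}\label{xi}
\ip\xi\xi=0,\qquad \ip{\xi'}{\xi'}=1,\qquad \xi\wedge\xi'=\xi .
\end{equation}
For $J=\diag(2a,-2a,b)$ we have $\ip{\xi_0}{J\xi_0}=a(u^4+1)+bu^2$. This polynomial has four distinct roots exactly when the entries of
$J$ are distinct. The relations (\ref{xi}) also hold for
\[
\xi(u)=(\gamma u+\delta)^2\,\xi_0\Bigl(\frac{\alpha u+\beta}{\gamma u+\delta}\Bigr),\qquad\alpha\delta-\beta\gamma=1 .
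\]
Any four distinct points of the Riemann sphere can be sent to points $\pm\kappa^{\pm1}$ by a M\"obius map. So we can choose $\xi$ and $J$,
with distinct entries, such that $\ip\xi{J\xi}=Q$. The components of $\xi$ form a basis of the polynomials of degree at most two.

We use (\ref{U}) with $N=3$ and $S=\xi(u)/u_x$. Then
\begin{equation}\label{sh}
h=\frac{Q(u)}{u_x^2},\qquad\text{and we put}\qquad s=\frac{u_{xxx}}{u_x}-\frac{3u_{xx}^2}{2u_x^2}.
\end{equation}
The vector $S$ satisfies
\begin{equation}\label{frame}
\ip SS=0,\qquad\ip{S_x}{S_x}=1,\qquad S\wedge S_x=S,\qquad S_{xxx}=-2sS_x-s_xS .
\end{equation}
The first three relations follow from (\ref{xi}). The last holds because $u_x^{-1/2}$ and $uu_x^{-1/2}$ solve
$\psi_{xx}+\frac12s\psi=0$.

Equation (\ref{KN}) reads $u_t=\phi u_x$ with $\phi=s+\frac32h$, and it implies $S_t=\phi S_x-\phi_xS$. By (\ref{Vf}) and (\ref{frame}), we
then have $U_t-\widetilde V_x+[U,\widetilde V]=0$ for $\widetilde V=-2V[\frac32s+\frac14h]$. Since $[U,U_x]=S^\vee$, formula (\ref{vee})
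shows that at each point of $\mathcal P$
\begin{equation}\label{nil}
\widetilde V=\kappa\lambda^2\,\Xi+O(\lambda),\qquad\kappa=\mathrm{const}\ne0 .
\end{equation}
The leading coefficient $\Xi$ is now nilpotent, so we need a ramified gauge.

\begin{lemma}\label{l4}
Let $u$ be holomorphic in $X\times D$ with $u_x\ne0$. Suppose that near each point of $\mathcal P$ we have
$U_t+2c\lambda U_\lambda-\widetilde V_x+[U,\widetilde V]=0$, where $c$ is a constant and $\widetilde V$ is a holomorphic matrix of the form
(\ref{nil}). Then $u\in\M_3$.
\end{lemma}

\begin{proof}
Since $\Xi\ne0$ and $\Xi^2=0$, there is locally a holomorphic matrix $g_1(x,t)$ with $g_1\Xi g_1^{-1}=E_{12}$, the upper matrix unit. Let
$\theta$ be the lower left entry of $g_{1,x}g_1^{-1}$. Then $g_1\Xi_xg_1^{-1}=[E_{12},g_{1,x}g_1^{-1}]$ is triangular with diagonal entries
$\pm\theta$. As $\Xi_x^2=\frac14I$, we get $\theta=\pm\frac12$.

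Take $\ell=2$ and $g=\diag(1,z)g_1$, so that $z\partial_z=2\lambda\partial_\lambda$. Conditions (i) and (iv) hold, and
\[
U^g=z\begin{pmatrix}0&1\\ \theta&0\end{pmatrix}+O(1),\qquad
V=z^3\begin{pmatrix}0&\kappa\\ *&0\end{pmatrix}+O(z^2).
\]
The coefficient of $z^4$ in (iv) shows that the two leading matrices commute. So the second is $\kappa$ times the first. By
Remark~\ref{crit}, every point of $\mathcal P$ is parabolic of type $(1,3)$, and Lemma~\ref{l3} gives $S\in\M_3$. The functions $1/u_x$ and
$u/u_x$ are linear combinations of the components of $S$. Hence their quotient $u$ belongs to $\M_3$.
\end{proof}

Taking $c=0$ and using Theorem~\ref{inv}, we settle the case of the KN equation.

\begin{theorem}\label{t6}
For every polynomial $Q$ of degree $3$ or $4$ with simple roots, the KN equation (\ref{KN}) has the extension property with exponent $3$. All
solutions of ODE that determine its invariant manifolds are meromorphic in $\C$ and satisfy $T(r,u)=O(r^3)$.
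\end{theorem}

Our last example is the sixth-order ODE
\begin{equation}\label{odeKN}
\Bigl(s_{xx}+\tfrac32s^2+\tfrac56h_{xx}-\tfrac56sh-\tfrac58h^2\Bigr)_x=x\Bigl(s+\tfrac32h\Bigr)_x+2s+h
\end{equation}
for $u(x)$, with $s$ and $h$ given by (\ref{sh}). If we set $Q=0$, it becomes $v'''+(v+y)v'+2v=0$ for $v(y)=3s(-y)$. This is the equation of
self-similar solutions of KdV, which is related to the second Painlev\'e equation by the Miura map (see \cite[Sec.~III]{DSS}). So
(\ref{odeKN}) is an elliptic deformation of that equation.

\begin{theorem}\label{t7}
Let $Q$ be as in Theorem~\ref{t6}. For any $x_0\in\C$ and any Cauchy data with $u_x(x_0)\ne0$, the solution of (\ref{odeKN}) is meromorphic in
$\C$ and satisfies $T(r,u)=O(r^3)$.
\end{theorem}

\begin{proof}
We look for $W=\nu\widehat S+\widehat Y+Z^\vee$ with $W_x-[U,W]=S^\vee$. By (\ref{br}), it suffices that
\begin{equation}\label{three}
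S\wedge Z=S_x,\qquad Z_x-S\wedge Y=S,\qquad Y_x=JS\wedge Z .
\end{equation}
Differentiating (\ref{frame}), we find
\begin{gather*}
S\wedge S_{xx}=S_x,\qquad S_x\wedge S_{xx}=S_{xx}+2sS,\\
\ip S{S_x}=\ip{S_x}{S_{xx}}=0,\qquad\ip S{S_{xx}}=-1,\qquad\ip{S_{xx}}{S_{xx}}=2s .
\end{gather*}
In particular, $S,S_x,S_{xx}$ form a basis. In this basis,
\[
JS=\alpha S+\tfrac12h_xS_x-hS_{xx},\qquad\alpha=\tfrac13\tr J-\tfrac16h_{xx}-\tfrac43sh .
\]
The value of $\alpha$ follows from the identities
\begin{gather*}
\ip{JS}{S_{xx}}=-\alpha-2sh,\qquad\tfrac12h_{xx}=\ip{JS}{S_{xx}}+\ip{JS_x}{S_x},\\
\tr J=\ip{JS_x}{S_x}-2\ip{JS}{S_{xx}+sS}.
\end{gather*}

Take $Z=S_{xx}+\zeta S$ and $Y=aS_{xx}+bS_x+fS$, where
\[
\zeta=\tfrac32s+\tfrac14h+\tfrac12x,\qquad a=\zeta-2s,\qquad b=\zeta_x-s_x-1,\qquad f=\alpha+h\zeta+2sa-b_x .
\]
The first two equations in (\ref{three}) then hold identically. For the third we compute
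\begin{align*}
Y_x&=(a_x+b)S_{xx}+(b_x+f-2sa)S_x+(f_x-s_xa)S,\\
JS\wedge Z&=\tfrac12h_xS_{xx}+(\alpha+h\zeta)S_x+h_x(s-\tfrac12\zeta)S .
\end{align*}
The coefficients of $S_{xx}$ and $S_x$ agree by the choice of $\zeta$ and $f$. Moreover,
\begin{gather*}
f=\tfrac13\tr J-\tfrac12s_{xx}-\tfrac5{12}h_{xx}-s^2+\tfrac23sh+\tfrac14h^2+x\bigl(s+\tfrac12h\bigr),\\
-s_xa-h_x\bigl(s-\tfrac12\zeta\bigr)=\bigl(\tfrac14s^2-\tfrac14sh+\tfrac1{16}h^2\bigr)_x+x\bigl(\tfrac14h_x-\tfrac12s_x\bigr).
\end{gather*}
So the coefficient of $S$ in $Y_x-JS\wedge Z$ is one half of the right-hand side of (\ref{odeKN}) minus one half of its left-hand side. Thus
(\ref{three}) holds on solutions.

By (\ref{vee}), the matrix $\widetilde V=2\lambda W/(w_2w_3)$ satisfies $2\lambda U_\lambda-\widetilde V_x+[U,\widetilde V]=0$. It has the form
(\ref{nil}), because $W=\lambda^3\Xi+O(\lambda^2)$. It remains to apply Lemma~\ref{l4} with $c=1$, taking $u$ independent of $t$ and $X$ a small disk
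centred at~$x_0$.
\end{proof}

\begin{remark}
{\rm Equations (\ref{odeLL}) and (\ref{odeKN}) are isomonodromic. The meromorphy of their solutions is therefore in line with the theorems of Miwa
\cite{Miwa} and Malgrange \cite{Mal} on the sphere and with Heu's construction \cite{Heu} of isomonodromic deformations on curves. The proofs above do not
rely on those results, and they also bound the growth.}
\end{remark}

\section{Conclusion}

The scheme of \cite{DSS} requires an extension theorem for each evolution equation to which it is applied. Theorem~\ref{main} reduces such a theorem to two
algebraic checks, and adds a growth estimate.

1) The equation has a zero-curvature representation over a compact Riemann surface in which all poles of $U$ are parabolic. By Remark~\ref{crit}, this can
often be read off from the leading coefficients.

2) The unknown functions can be recovered from the matrices $\Phi(p_0)^{-1}\Phi(p_1)$, or one of the poles is normalized.

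Some questions remain. We have shown that the exponent is sharp only for KdV and mKdV. We have bounded the growth of the solutions, not of their tau functions.
The poles of $U$ are fixed in our setting, so the equations with moving Tyurin parameters of \cite{Kr} are not covered in general. Neither are equations with two
spatial variables.

\end{document}
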